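\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Integrable semi-discretizations of the Fordy--Kulish equations \\ and their continuum limit on the line and on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a nearest-neighbour Hamiltonian lattice with a Lax pair for the coupled nonlinear Schr\"odinger equations of every Hermitian symmetric space, including the two exceptional ones. Its cubic term vanishes on the degenerate resonance of the discrete Laplacian, and so do the cubic terms of the Ablowitz--Ladik and Bronsard--Pelinovsky lattices. We deduce that the three flows are Lipschitz continuous on bounded sets of $L^2$, uniformly in the mesh size $h$. Their solutions converge to the continuum solutions for all $L^2$ data, on the line and on the circle, without frequency filtering. For $H^s$ data we obtain the sharp rate $h^{s/2}$.
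\end{abstract}

\textbf{Keywords:} integrable semi-discretizations, coupled nonlinear Schr\"odinger equations, Hermitian symmetric spaces, Ablowitz--Ladik lattice, continuum limit.

\section{Introduction}

The Ablowitz--Ladik lattice \cite{AL} shows that the nonlinear Schr\"odinger (NLS) equation can be discretized in space without losing its Lax pair. Bronsard and Pelinovsky \cite{BP} looked for further lattices of this kind and found a two-component system that commutes with Vakhnenko's triangular-lattice ribbon \cite{V}. A formal long-wave expansion led them to
\begin{equation}\label{QR}
\left\{\begin{array}{l}
iQ_\tau+Q_{\xi\xi}+2|Q|^2Q+4|R|^2Q+2R^2\bar Q=0,\\
iR_\tau+R_{\xi\xi}+2|R|^2R+4|Q|^2R+2Q^2\bar R=0,
\end{array}\right.
\end{equation}
and to a companion system of modified Korteweg--de Vries (mKdV) equations. This result has two limitations. The coupling in (\ref{QR}) is only apparent, since $Q\pm R$ solve scalar equations. Also, the expansion does not show that lattice solutions converge.

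System (\ref{QR}) belongs to a family whose other members are truly coupled. Let $\g$ be a complex semisimple Lie algebra of matrices, closed under the Hermitian conjugation $*$. Let $J=J^*\in\g$ be such that $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where $\ad J=j$ on $\g_j$. Such pairs $(\g,J)$ describe all Hermitian symmetric spaces of compact type and their noncompact duals. On $\V=\g_1$ we put
$$
\langle x,y\rangle=\tr(xy^*),\qquad \{x,y,w\}=[[x,y^*],w].
$$
The triple product is symmetric in $x$ and $w$, and the operator $\{x,x,\cdot\}$ is self-adjoint. For $\sigma=\pm1$, the equations of Fordy and Kulish \cite{FK} and of Athorne and Fordy \cite{AF} are
\begin{equation}\label{FK}
iU_\tau+U_{\xi\xi}+\sigma\{U,U,U\}=0
\end{equation}
and
\begin{equation}\label{AF}
U_\tau=\tfrac13U_{\xi\xi\xi}+\sigma\{U,U,U_\xi\}.
\end{equation}
The family (\ref{FK}) contains the Manakov, matrix NLS and Kulish--Sklyanin systems, and two exceptional systems with $16$ and $27$ components. Both continuum systems of \cite{BP} correspond to $\g=so(4)$, which is not simple.

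Integrable lattices are known for much of this family. The scalar equation can be discretized by staggering the lattice Heisenberg magnet \cite{Ish,FT}. Tsuchida \cite{Ts} obtained a rational lattice for rectangular matrices that admits the Hermitian reduction, and magnets on Grassmannians were studied in \cite{KIP}. Zero-curvature representations in graded Lie algebras were used for lattices of Volterra type in \cite{ASY}.

Less is known about convergence. The strongest result we know for an integrable NLS lattice is due to Killip, Ouyang, Visan and Wu \cite{KOVW}. They treat the scalar Ablowitz--Ladik lattice on the line, with $L^2$ data carried by the wavenumbers $0$ and $\pi$. The data are filtered to frequencies at most $h^{-\gamma}$ with $\gamma\le13/18$, in order to avoid the inflection points of the dispersion relation. The proof is by compactness and gives no rate. Related results concern the mKdV limit \cite{KOVW2}, the non-integrable lattice on the line \cite{Ou}, and $H^1$ data on the two-dimensional torus \cite{HKNY}. We know of no result for $L^2$ data on the circle, even for the Ablowitz--Ladik lattice.

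Here we remove both limitations of \cite{BP}. We construct a lattice for every pair $(\g,J)$. For the classical series it can also be obtained by restricting Tsuchida's lattice to a subspace of matrices; the exceptional cases have no such realization. Our main results, Theorems \ref{stab}--\ref{rate}, apply to this lattice, to the Ablowitz--Ladik lattice and to the lattice of \cite{BP}. They give $L^2$ stability uniformly in $h$, convergence for all $L^2$ data on the line and on the circle, and the sharp rate. They contain the convergence theorem of \cite{KOVW}. The key observation is that the cubic terms have a null structure that compensates for the inflection points. It allows us to carry Bourgain's $L^4$ argument \cite{B} over to the lattice without loss.

Section 2 describes the three lattices and derives the Lax pair for general $(\g,J)$. Section 3 justifies the mKdV and NLS limits. Section 4 summarizes the results and lists open questions.

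\section{Semi-discretizations of the coupled NLS equations}

A Lax pair for a lattice consists of matrices $L_n(z)$ and $A_n(z)$ such that the lattice is equivalent to
\begin{equation}\label{zc}
\dot L_n(z)=A_{n+1}(z)L_n(z)-L_n(z)A_n(z)\qquad\mbox{for all }z.
\end{equation}
The index $n$ runs over $\mathbb Z$ or over a finite cyclic group, and $a\in\mathbb C$ is a parameter.

{\em The Ablowitz--Ladik lattice} is
\begin{equation}\label{AL}
\dot q_n=(1+\sigma|q_n|^2)(aq_{n+1}-\bar aq_{n-1}),\qquad
L_n(z)=\begin{bmatrix}z&q_n\\-\sigma\bar q_n&z^{-1}\end{bmatrix}.
\end{equation}
It conserves $\sigma\sum\log(1+\sigma|q_n|^2)$.

{\em The Bronsard--Pelinovsky lattice} has two potentials $(q_n,r_n)$. Its matrix $L_n$ is the product of the matrices (\ref{AL}) for $r_n$ and $q_n$, with $\sigma=1$. Setting $w_{2n}=q_n$ and $w_{2n+1}=r_n$ turns the two equations of \cite{BP} into one, the second flow of the Ablowitz--Ladik hierarchy:
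\begin{equation}\label{BP}
\begin{array}{l}
\dot w_m=(1+|w_m|^2)(aF^+_m-\bar aF^-_m),\\[2pt]
F_m^\pm=w_{m\pm2}(1+|w_{m\pm1}|^2)+\bar w_mw_{m\pm1}^2+w_mw_{m\pm1}\bar w_{m\mp1}.
\end{array}
\end{equation}
A shift of the index shows that $\sum\bar w_mF_m^+$ and $\sum\bar w_mF_m^-$ are complex conjugates. Hence $\sum\log(1+|w_m|^2)$ is conserved.

{\em The lattice for a Hermitian symmetric space} is written in terms of quasi-inverses \cite{Loos}. For $x\in\g_{\pm1}$ and $y\in\g_{\mp1}$, let $P_xy=\frac12[[x,y],x]$. For small $x$ and $y$, the linear system
\begin{equation}\label{qi}
X=x+P_xY,\qquad Y=y+P_yX
\end{equation}
has a unique solution, denoted by $X=x^y$ and $Y=y^x$. It is rational in $x$ and $y$, and uniqueness gives
\begin{equation}\label{sym}
(\lambda x)^{y/\lambda}=\lambda\,x^y,\qquad (x^y)^*=(x^*)^{y^*}.
\end{equation}
The lattice for $q_n\in\V$ is
\begin{equation}\label{lat}
\dot q_n=a\,\Phi(q_n,q_{n+1})-\bar a\,\Phi(q_n,q_{n-1}),\qquad
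\Phi(q,p)=q+p+P_{q+p}\big[(\sigma q^*)^p\big].
\end{equation}
By (\ref{sym}) it is invariant under $q_n\mapsto e^{i\alpha}q_n$. Near zero,
\begin{equation}\label{exp}
\Phi(q,p)=q+p+\tfrac\sigma2\{q+p,q,q+p\}+\Phi_5(q,p),
\end{equation}
where $\Phi_5$ is real analytic and vanishes to fifth order.

For rectangular matrices, $P_xy=xyx$ and
$$
\Phi(q,p)=(I+\sigma qq^*)(I-\sigma pq^*)^{-1}(q+p),
$$
which is the lattice of \cite[Section 2]{Ts}. For $\g=so(m+2)$ we have $\V=\mathbb C^m$ and $P_xy=2(x\cdot y)x-(x\cdot x)y$, so that
$$
(\sigma q^*)^p=\frac{\sigma\bar q-(\bar q\cdot\bar q)\,p}{1-2\sigma\,p\cdot\bar q+(p\cdot p)(\bar q\cdot\bar q)},\qquad
\{U,U,U\}=4|U|^2U-2(U\cdot U)\bar U .
$$
With $m=2$, $\sigma=1$ and $U=(Q,iR)$, equation (\ref{FK}) becomes (\ref{QR}). For $m\ge3$ the algebra is simple and this splitting does not occur.

The Lax pair rests on the following identities. They are versions of standard formulas for Jordan pairs, and we prove them in the form that we need.

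\begin{lemma}\label{gam}
For small $x\in\g_1$ and $y\in\g_{-1}$,
\begin{equation}\label{Gamma}
\Gamma(x,y):=\Ad(e^x)(J+y^x)=\Ad(e^y)(J-x^y)=J-x^y+y^x+[x,y^x].
\end{equation}
The partial derivatives $\partial_x\Gamma$ and $\partial_y\Gamma$ map $\g_1$ and $\g_{-1}$ isomorphically onto the eigenspaces of $\ad\Gamma(x,y)$ with eigenvalues $1$ and $-1$. For small $x'$ and $y'$,
\begin{equation}\label{diff}
\begin{array}{l}
\Gamma(x',y)-\Gamma(x,y)=\partial_x\Gamma(x,y)\big[x'-x+P_{x'-x}\,y^{x'}\big],\\[2pt]
\Gamma(x,y')-\Gamma(x,y)=\partial_y\Gamma(x,y)\big[y'-y+P_{y'-y}\,x^{y'}\big].
\end{array}
\end{equation}
Moreover, there is an analytic function $W$ with $W(0,0)=0$ and $dW=\tr(y^xdx)+\tr(x^ydy)$.
\end{lemma}

\begin{proof}
By the inverse function theorem,
\begin{equation}\label{gauss}
e^{-y}e^x=e^Xg\,e^{-Y},\qquad X\in\g_1,\quad g\in\exp\g_0,\quad Y\in\g_{-1}.
\end{equation}
Since $g$ commutes with $J$, we have $\Ad(e^xe^Y)J=\Ad(e^ye^X)J$. The two sides are
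\begin{align*}
\Ad(e^x)(J+Y)&=J-(x+P_xY)+[x,Y]+Y,\\
\Ad(e^y)(J-X)&=J-X+[X,y]+(y+P_yX).
\end{align*}
The components in $\g_{\pm1}$ give (\ref{qi}), and (\ref{Gamma}) follows.

The subalgebra $\g_1$ is abelian. Hence the eigenspace of $\ad\Gamma$ with eigenvalue $1$ is
$$
\mathcal S=\Ad(e^xe^Y)\g_1=\Ad(e^y)\g_1.
$$
By the second expression in (\ref{Gamma}), $\mathcal S$ contains $\Gamma(x',y)-\Gamma(x,y)$ and the range of $\partial_x\Gamma$. Let $\varpi(Z)$ be the component of $\Ad(e^{-x})Z$ in $\g_1$. Then $\varpi(\Ad(e^xe^Y)w)=w$ for $w\in\g_1$, so $\varpi:\mathcal S\to\g_1$ is an isomorphism. The first expression in (\ref{Gamma}) gives
$$
\varpi(\Gamma(x',y))=-(x'-x)-P_{x'-x}\,y^{x'}.
$$
In particular, $\varpi\circ\partial_x\Gamma=-\mathrm{id}$. This proves the statements about $x$. Those about $y$ follow on replacing $J$ by $-J$.

Finally, the left logarithmic derivative of (\ref{gauss}) is
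$$
dx-\Ad(e^{-x})dy=\Ad(e^Y)\big(\Ad(g^{-1})dX+g^{-1}dg\big)-dY .
$$
Multiply by $J+Y=\Ad(e^Y)J$ and take the trace. Since $\tr(\g_j\g_l)=0$ for $j+l\neq0$, we obtain $\tr(Ydx)+\tr(Xdy)=\tr(Jg^{-1}dg)$. As $J$ commutes with $\g_0$, we can take $W=\tr(J\log g)$.
\end{proof}

Define
$$
y_n=-\sigma q_n^*,\qquad S_n=\Gamma(q_n,y_n),\qquad \Omega=e^{-i\pi J},\qquad \mathcal K(q,p)=-\sigma W(q,-\sigma p^*).
$$
By (\ref{sym}), $\overline{\mathcal K(q,p)}=\mathcal K(p,q)$ and $\mathcal K(-q,p)=\mathcal K(q,-p)$. Also $\mathcal K(q,p)=\langle q,p\rangle+\dots$, so $\mathcal K(q,q)$ is a K\"ahler potential near zero.

\begin{theorem}\label{lax}
For small $q_n$, the lattice (\ref{lat}) is equivalent to (\ref{zc}) with
$$
L_n(z)=\Omega\,e^{S_n\log z},\qquad
A_n(z)=a(1-z)\Gamma(q_n,-y_{n-1})-\bar a(1-z^{-1})\Gamma(-q_{n-1},y_n).
$$
It has the Hamiltonian form
$$
\partial\bar\partial\mathcal K(q_n,q_n)[\dot q_n,\cdot\,]=i\,\bar\partial_{q_n}H,\qquad
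H=2\,\mathrm{Im}\sum_n a\big[\mathcal K(q_n,q_n)-\mathcal K(-q_{n+1},q_n)\big].
$$
It conserves $M=\sigma\,\mathrm{Re}\sum_n\tr\big(J(J-S_n)\big)=\|q\|_{\ell^2}^2+O(\|q\|_{\ell^2}^4)$, and solutions with small $\ell^2$ norm are global.
\end{theorem}

\begin{proof}
Write $S=S_n$, $z^S=e^{S\log z}$ and
$$
D_\pm=\Gamma(-q_{n\pm1},y_n)-S,\qquad E_\pm=\Gamma(q_n,-y_{n\pm1})-S.
$$
By Lemma \ref{gam}, conjugation by $z^S$ multiplies $D_\pm$ by $z$ and $E_\pm$ by $z^{-1}$. Since $\Omega^{-1}\Gamma(x,y)\Omega=\Gamma(-x,-y)$, we find
$$
\Omega^{-1}A_{n+1}\Omega-z^SA_nz^{-S}=(1-z)(aD_+-\bar aD_-)+(1-z^{-1})(aE_--\bar aE_+).
$$
Next, $\dot S=D+E=[E-D,S]$, where $D=\partial_x\Gamma[\dot q_n]$ and $E=\partial_y\Gamma[\dot y_n]$. Therefore
$$
\Big(\frac{d}{dt}z^S\Big)z^{-S}=-(1-z)D+(1-z^{-1})E,
$$
and (\ref{zc}) is equivalent to
\begin{equation}\label{DE}
D=-aD_++\bar aD_-,\qquad E=aE_--\bar aE_+ .
\end{equation}
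By (\ref{sym}) and (\ref{diff}),
$$
D_\pm=-\partial_x\Gamma[\Phi(q_n,q_{n\pm1})],\qquad E_\pm=\sigma\,\partial_y\Gamma[\Phi(q_n,q_{n\pm1})^*].
$$
Thus (\ref{DE}) consists of (\ref{lat}) and its Hermitian conjugate.

The component in $\g_1$ of the first equation in (\ref{DE}) is
$$
\partial_x(x^{y_n})\big|_{x=q_n}[\dot q_n]=(a-\bar a)\,q_n^{y_n}-a(-q_{n+1})^{y_n}+\bar a(-q_{n-1})^{y_n}.
$$
This is the stated Hamiltonian form, because $\bar\partial_p\mathcal K(q,p)[w]=\langle q^{-\sigma p^*},w\rangle$.

Adding the two equations in (\ref{DE}) gives
$$
\dot S_n=\Theta_n-\Omega^{-1}\Theta_{n+1}\Omega,\qquad \Theta_n=a\Gamma(q_n,-y_{n-1})+\bar a\Gamma(-q_{n-1},y_n).
$$
Now $\tr\big(J(J-\Gamma(x,y))\big)=-\tr(xy^x)$. This gives the expansion of $M$. It also shows that $\tr(J\Theta_n)$ is a constant plus a summable sequence, so the sum for $\dot M$ telescopes to zero. By continuity, a small solution then satisfies $\|q(t)\|_{\ell^2}\le2\|q(0)\|_{\ell^2}$ as long as it exists. Hence it is global.
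\end{proof}

On a periodic lattice, the eigenvalues of the monodromy matrix are therefore conserved for every $z$. If $q_n=hU/2$ and $\log z=i\pi+ih\lambda$, then
$$
L_n=I+h(i\lambda J-U+\sigma U^*)+O(h^2),
$$
so the spectral problem is a discretization of that of \cite{FK}.

\section{Continuum limits of the lattices}

The variable $\xi$ runs over $\mathbb R$ or $\mathbb R/2\pi\mathbb Z$. In the second case the lattice has $2\pi/h$ sites. We write $\|u\|_h^2=h\sum|u_n|^2$, and constants in $\lesssim$ do not depend on $h\le1$. We shall use
\begin{equation}\label{samp}
\|u\|_{\ell^\infty}\le h^{-1/2}\|u\|_h,\qquad \|f(h\,\cdot)\|_h\lesssim\|f\|_{L^2}+h\|f'\|_{L^2}.
\end{equation}
The second inequality follows from the fundamental theorem of calculus on each cell.

{\em The mKdV limit} corresponds to $a=1$. For smooth data it follows from an energy estimate.

\begin{theorem}\label{kdv}
Let $U\in C([0,T];H^6)$ solve (\ref{AF}). Let $q_n(t)=\frac h2u_n(h^3t)$ solve (\ref{lat}) with $a=1$ and $u_n(0)=U(hn,0)$. Then, for small $h$,
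$$
\sup_{0\le\tau\le T}\big\|u_n(\tau)-U(hn+2h^{-2}\tau,\tau)\big\|_h\lesssim h^2 .
$$
\end{theorem}

\begin{proof}
The solution is global by Theorem \ref{lax}, since $\|q(0)\|_{\ell^2}^2\lesssim h$. Put $\nabla u_n=u_{n+1}-u_{n-1}$ and $\mu u_n=u_{n+1}+2u_n+u_{n-1}$. By (\ref{exp}),
$$
u_\tau=h^{-3}\nabla u+\frac{\sigma}{8h}\{\mu u,u,\nabla u\}+Z(u).
$$
On bounded sets of $\ell^\infty$, we have $|Z(u)_n|\lesssim h|\nabla u_n|$ and $\|Z(u)-Z(v)\|_h\lesssim h\|u-v\|_h$. By Taylor's formula and (\ref{samp}), $v_n=U(hn+2h^{-2}\tau,\tau)$ satisfies this equation with an error $O(h^2)$ in $\|\cdot\|_h$.

Let $\zeta=u-v$, and consider an interval $[0,\tau]$ on which $\|\zeta\|_{\ell^\infty}\le h$. We have $\|\nabla v\|_{\ell^\infty}+\|\mu v-4v\|_{\ell^\infty}\lesssim h$. Hence the difference of the cubic terms equals
$$
\frac\sigma{2h}G_n\nabla\zeta_n,\qquad G_n=\{v_n,v_n,\cdot\},
$$
up to terms of norm $O(\|\zeta\|_h)$. Since $G_n$ is self-adjoint,
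$$
h\,\mathrm{Re}\sum\langle G_n\nabla\zeta_n,\zeta_n\rangle=h\,\mathrm{Re}\sum\langle(G_n-G_{n+1})\zeta_{n+1},\zeta_n\rangle=O(h\|\zeta\|_h^2).
$$
The operator $\nabla$ is skew-adjoint, so $\frac d{d\tau}\|\zeta\|_h^2\lesssim\|\zeta\|_h^2+h^4$. Gronwall's inequality gives $\|\zeta\|_h\lesssim h^2$, and then $\|\zeta\|_{\ell^\infty}\lesssim h^{3/2}$. By continuity the estimate holds on $[0,T]$.
\end{proof}

{\em The NLS limit} corresponds to $a=i$. To treat the three lattices together, let $\V$ be any finite-dimensional Hilbert space and consider
\begin{equation}\label{gen}
i\dot q_n+q_{n+1}-2q_n+q_{n-1}+C(q,q,q)_n+N(q)_n=0 .
\end{equation}
Here $C(f_1,f_2,f_3)$ is translation invariant and of finite range. It is linear and symmetric in $f_1,f_3$, and antilinear in $f_2$. Its symbol $c$ is defined by
$$
C(e^{in\theta_1}v_1,e^{in\theta_2}v_2,e^{in\theta_3}v_3)=e^{in(\theta_1-\theta_2+\theta_3)}\,c(\theta_1,\theta_2,\theta_3)(v_1,v_2,v_3).
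$$
We set $C_\theta(v)=c(\theta,\theta,\theta)(v,v,v)$ and make three assumptions.
\begin{itemize}
\item[(A)] {\em Null condition:} $c(\theta_1,\theta_2,\theta_3)=0$ whenever $\theta_1+\theta_3=\pi \pmod{2\pi}$.
\item[(B)] $N(q)_n$ is a fixed real-analytic function of finitely many $q_{n+j}$ near zero, and it vanishes to fifth order.
\item[(C)] Small solutions conserve a quantity $M=\|q\|_{\ell^2}^2+O(\|q\|_{\ell^2}^4)$. The numbers $\langle C_0(v),v\rangle$ and $\langle C_\pi(v),v\rangle$ are real.
\end{itemize}
Integrable systems are expected to have no interaction on nontrivial resonances \cite{ZS}, which suggests (A). We verify it directly for each lattice.

For (\ref{lat}), replace $q_n$ by $\frac12e^{4it}q_n$. By (\ref{exp}),
$$
c=\sigma\cos\frac{\theta_1}2\cos\frac{\theta_3}2\cos\frac{\theta_1+\theta_3}2\,\{\cdot,\cdot,\cdot\},\qquad C_0(v)=\sigma\{v,v,v\},\qquad C_\pi=0 .
$$
For (\ref{AL}), replace $q_n$ by $e^{2it}q_n$. Then
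$$
c=\sigma(\cos\theta_1+\cos\theta_3)\,v_1\bar v_2v_3,\qquad C_0(v)=-C_\pi(v)=2\sigma|v|^2v.
$$
For (\ref{BP}), remove the same phase and take $(q_n,r_n)\in\V=\mathbb C^2$. A plane wave of wavenumber $\theta$ is a combination of the scalar waves $w_m=e^{im\varphi}$ with $\varphi=\theta/2$ and $\varphi=\theta/2+\pi$. With $\Sigma=\varphi_1+\varphi_3$ and $\delta=\varphi_1-\varphi_3$, the symmetrized symbol of the cubic terms of (\ref{BP}) is
\begin{align*}
&2\cos\Sigma\cos\delta+2\cos\Sigma+2\cos\tfrac\delta2\,\big[\cos(\tfrac32\Sigma-\varphi_2)+\cos(\tfrac12\Sigma+\varphi_2)\big]\\
&\qquad=2\cos\Sigma\,\big[1+\cos\delta+\cos(\varphi_1-\varphi_2)+\cos(\varphi_3-\varphi_2)\big].
\end{align*}
If $\theta_1+\theta_3=\pi\pmod{2\pi}$, then $\cos\Sigma=0$, so (A) holds. Substituting constant and alternating sequences shows that $C_0$ is the nonlinearity of (\ref{QR}) and that
$$
C_\pi(Q,R)=-\big(2|Q|^2Q+4|R|^2Q-2R^2\bar Q,\ 2|R|^2R+4|Q|^2R-2Q^2\bar R\big).
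$$
In all three cases (B) and (C) follow from these formulas and Section 2. By contrast, (A) fails for the on-site nonlinearity $|q_n|^2q_n$. It also fails for the vector Ablowitz--Ladik nonlinearity $|q_n|^2(q_{n+1}+q_{n-1})$ when $\dim\V\ge2$.

The scaling $q_n(t)=hu_n(h^2t)$ turns (\ref{gen}) into
\begin{equation}\label{sc}
iu_\tau+\Delta_hu+C(u,u,u)+N_h(u)=0,
\end{equation}
where $\Delta_hu_n=h^{-2}(u_{n+1}-2u_n+u_{n-1})$ and $N_h(u)=h^{-3}N(hu)$. The limiting equations are
\begin{equation}\label{lim}
iU_\tau+U_{\xi\xi}+C_0(U)=0,\qquad iV_\tau-V_{\xi\xi}+C_\pi(V)=0 .
\end{equation}
They are globally well posed in $L^2$, as we recall below. Let $\Pi f$ be the sequence obtained by restricting $\hat f$ to $[-\pi/h,\pi/h)$ and sampling at the points $hn$. Then $\|\Pi f\|_h\le\|f\|_{L^2}$. The following theorems hold under (A)--(C), on the line and on the circle, and for data of any size.

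\begin{theorem}[Uniform stability]\label{stab}
For all $\rho,T>0$ there are $h_0,K>0$ such that the following holds for $h\le h_0$. If $\|u(0)\|_h\le\rho$, the solution of (\ref{sc}) is global and $\|u(\tau)\|_h\le2\rho$. Let $v\in C^1([-T,T];\ell^2)$ satisfy (\ref{sc}) with a right-hand side $e$, where $\|v(\tau)\|_h\le2\rho$ and $\|e(\tau)\|_h\le1$. Then
$$
\sup_{|\tau|\le T}\|u-v\|_h\le K\Big(\|u(0)-v(0)\|_h+\sup_{|\tau|\le T}\|e\|_h\Big).
$$
In particular, the flow is Lipschitz continuous on the ball of radius $\rho$, uniformly in $h$.
\end{theorem}

\begin{theorem}[Convergence]\label{conv}
Let $U,V$ solve (\ref{lim}) with data $U_0,V_0\in L^2$. On the circle, assume that the number of sites is even or that $V_0=0$. If $\|u(0)-\Pi U_0-(-1)^n\Pi V_0\|_h\to0$ as $h\to0$, then for every $T>0$
$$
\sup_{|\tau|\le T}\big\|u(\tau)-\Pi U(\tau)-(-1)^ne^{-4i\tau/h^2}\,\Pi V(\tau)\big\|_h\to0 .
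$$
\end{theorem}

\begin{theorem}[Sharp rate]\label{rate}
Let $p=2$ if $c(\theta)=c(0)+O(|\theta|^2)$, as for (\ref{AL}) and (\ref{lat}), and let $p=1$ otherwise. Let $0<s\le2p$, $\|U_0\|_{H^s}\le\rho$ and $u(0)=\Pi U_0$. Then, for small $h$,
$$
\sup_{|\tau|\le T}\|u(\tau)-\Pi U(\tau)\|_h\le K(\rho,T,s)\,h^{s/2}.
$$
The supremum of the left-hand side over all such $U_0$ is at least a positive multiple of $h^{s/2}$.
\end{theorem}

For (\ref{lat}), Theorem \ref{conv} gives the Fordy--Kulish system for $U$ and a free wave for $V$. For the lattice of \cite{BP}, it justifies (\ref{QR}) and shows that the full limit consists of four uncoupled NLS equations. They govern the combinations $Q\pm R$ of the components of $U$ and $Q\pm iR$ of the components of $V$.

The proofs use Bourgain spaces on the lattice, which have also been applied to the Fermi--Pasta--Ulam chain \cite{HKY}. The frequency $k$ is taken modulo $2\pi/h$. The measure $dk$ is Lebesgue measure on the line and counting measure on the circle. With $\omega(k)=2h^{-2}(1-\cos hk)$ and $\langle x\rangle=(1+x^2)^{1/2}$, set
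$$
\|f\|_{X^b}=\|\langle\nu+\omega(k)\rangle^b\hat f(\nu,k)\|_{L^2(d\nu\,dk)},
$$
where $\nu$ is dual to $\tau$. The restriction of this space to an interval $I$ is denoted by $X^b(I)$.

\begin{lemma}\label{tri}
Under (A), $\|C(f_1,f_2,f_3)\|_{X^{-2/5}}\lesssim\prod_{j=1}^3\|f_j\|_{X^{2/5}}$.
\end{lemma}

\begin{proof}
Let $\gamma(\kappa)=|\cos(h\kappa/2)|$. The symbol is a trigonometric polynomial, so (A) gives $|c(hk_1,hk_2,hk_3)|\lesssim\gamma(k_1+k_3)$. Therefore the space-time pairing of $C(f_1,f_2,f_3)$ with a test function $f_4$ is bounded by a constant times
$$
\iint\gamma(\kappa)\,\big(|\hat f_1|*|\hat f_3|\big)(\nu,\kappa)\,\big(|\hat f_2|*|\hat f_4|\big)(\nu,\kappa)\,d\nu\,d\kappa .
$$
By duality, it is enough to show that
$$
\big\|\gamma^{1/2}\,\big(|\hat f|*|\hat g|\big)\big\|_{L^2}\lesssim\|f\|_{X^{2/5}}\|g\|_{X^{2/5}}.
$$
Apply the Cauchy--Schwarz inequality to the convolution, and use $\int\langle x\rangle^{-4/5}\langle y-x\rangle^{-4/5}dx\lesssim\langle y\rangle^{-3/5}$. The claim reduces to
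\begin{equation}\label{count}
\sup_{\nu,\kappa}\ \gamma(\kappa)\int\langle\nu+\omega(k)+\omega(\kappa-k)\rangle^{-3/5}\,dk\lesssim1 .
\end{equation}
We may assume $\gamma=\gamma(\kappa)>0$. We have
$$
\omega(k)+\omega(\kappa-k)=4h^{-2}\big[1-\cos(h\kappa/2)\cos(hk-h\kappa/2)\big].
$$
Hence the inequality $|\nu+\omega(k)+\omega(\kappa-k)|\le\Lambda$ confines $\cos(hk-h\kappa/2)$ to an interval of length $h^2\Lambda/(2\gamma)$. For $0\le\alpha\le\beta\le\pi$,
$$
\cos\alpha-\cos\beta\ge2\sin^2\tfrac{\beta-\alpha}2\ge2\pi^{-2}(\beta-\alpha)^2 .
$$
So $k$ lies in at most two arcs of length $O((\Lambda/\gamma)^{1/2})$. Their measure is $O(1+(\Lambda/\gamma)^{1/2})$, on the line and on the circle. For $\Lambda\ge1$, multiplication by $\gamma\le1$ gives $O(\Lambda^{1/2})$. Summing $\Lambda^{1/2-3/5}$ over dyadic $\Lambda\ge1$ proves (\ref{count}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
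Since $\|q\|_{\ell^2}^2=h\|u\|_h^2$, global existence and the bound $2\rho$ follow from (C), as in Theorem \ref{lax}. If $\|f\|_h,\|g\|_h\le r$ and $h^{1/2}r$ is small, then (B) and (\ref{samp}) give
\begin{equation}\label{N}
\|N_h(f)-N_h(g)\|_h\lesssim h^2(\|f\|_{\ell^\infty}+\|g\|_{\ell^\infty})^4\|f-g\|_h\lesssim r^4\|f-g\|_h .
\end{equation}
Let $b=11/20$ and $I=[0,\delta]$ with $\delta\le1$. We use the standard linear estimates
\begin{gather*}
\sup_I\|f\|_h\lesssim\|f\|_{X^b(I)},\qquad \|e^{i\tau\Delta_h}f_0\|_{X^b(I)}\lesssim\|f_0\|_h,\\
\Big\|\int_0^\tau e^{i(\tau-\tau')\Delta_h}F(\tau')\,d\tau'\Big\|_{X^b(I)}\lesssim\delta^{1/20}\|F\|_{X^{-2/5}(I)};
\end{gather*}
see \cite[Lemma 2.1]{GTV}. After conjugation by the unitary group $e^{i\tau\Delta_h}$, they are statements about Sobolev spaces in the variable $\tau$ alone. Their constants are therefore independent of $h$. Also $\|F\|_{X^{-2/5}(I)}\lesssim\sup_I\|F\|_h$.

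Let $\mathcal T$ be the Duhamel map of (\ref{sc}) with a datum of norm at most $2\rho$ and with forcing $e$ or $0$. Consider the ball of radius $r$ in $X^b(I)$. For small $h$, Lemma \ref{tri} and (\ref{N}) give
\begin{align*}
\|\mathcal Tf\|_{X^b(I)}&\lesssim\rho+\delta^{1/20}(r^3+r^5+1),\\
\|\mathcal Tf-\mathcal Tg\|_{X^b(I)}&\lesssim\delta^{1/20}(r^2+r^4)\|f-g\|_{X^b(I)} .
\end{align*}
We can thus choose $r$ and then $\delta$, depending only on $\rho$, so that $\mathcal T$ maps the ball into itself with Lipschitz constant at most $1/2$. For fixed $h$, equation (\ref{sc}) is an ordinary differential equation in $\ell^2$ with a locally Lipschitz vector field. By uniqueness, the two fixed points are $v$ and $u$. Subtracting their integral equations yields
$$
\sup_I\|u-v\|_h\lesssim\|u-v\|_{X^b(I)}\lesssim\|u(0)-v(0)\|_h+\sup_I\|e\|_h .
$$
Both norms stay below $2\rho$, so the argument can be repeated with the same $\delta$, forwards and backwards, until $[-T,T]$ is covered.
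\end{proof}

The same argument applies to (\ref{lim}), with $\omega=\pm k^2$ and $\gamma=1$. This is the classical $L^2$ theory \cite{Tsu,B}. The inequality $\langle k_1-k_2+k_3\rangle^s\lesssim\sum\langle k_j\rangle^s$ places the $H^s$ norm on one factor only, so the time step depends only on $s$ and the $L^2$ norm. That norm is conserved by (C). Consequently, solutions are global and unique in the local $X^b$ class. For data of $L^2$ norm at most $\rho$, for $|\tau|\le T$ and for $s\ge0$,
\begin{equation}\label{cont}
\|U(\tau)-\tilde U(\tau)\|_{L^2}\le K\|U_0-\tilde U_0\|_{L^2},\qquad \|U(\tau)\|_{H^s}\le K\|U_0\|_{H^s},
\end{equation}
where $K=K(\rho,T,s)$. The same holds for $V$.

\begin{proof}[Proof of Theorem \ref{conv}]
Fix $\eta\in(0,1)$. Choose $\tilde U_0,\tilde V_0\in H^6$ within $\eta$ of $U_0,V_0$ in $L^2$, with $\tilde V_0=0$ if $V_0=0$. Let $\tilde U,\tilde V$ be the corresponding solutions. Put $\mathcal E=(-1)^ne^{-4i\tau/h^2}$ and
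$$
G_1=c(0,\pi,0)(\tilde U,\tilde V,\tilde U),\qquad G_2=c(\pi,0,\pi)(\tilde V,\tilde U,\tilde V).
$$
Evaluating all functions at $\xi=hn$, define
$$
v=\tilde U+\mathcal E\tilde V+\frac{h^2}8\big(\bar{\mathcal E}G_1-\mathcal E^2G_2\big).
$$
All errors below are measured in $\|\cdot\|_h$, using (\ref{samp}) and (\ref{cont}). Since $\Delta_h\big((-1)^nf\big)=-(-1)^n(4h^{-2}f+\Delta_hf)$,
$$
(i\partial_\tau+\Delta_h)v=i\tilde U_\tau+\tilde U_{\xi\xi}+\mathcal E(i\tilde V_\tau-\tilde V_{\xi\xi})-\bar{\mathcal E}G_1-\mathcal E^2G_2+O(h^2).
$$
Shifting a smooth amplitude by a bounded number of sites costs $O(h)$. The terms with $\tilde U$ in one outer argument of $C$ and $\mathcal E\tilde V$ in the other vanish at leading order by (A). (For the Ablowitz--Ladik lattice this cancellation was noticed in \cite{KOVW}.) Thus
$$
C(v,v,v)=C_0(\tilde U)+\mathcal E\,C_\pi(\tilde V)+\bar{\mathcal E}G_1+\mathcal E^2G_2+O(h).
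$$
Also $N_h(v)=O(h^2)$. Hence $v$ solves (\ref{sc}) with an error $O(h)$, with a constant depending on $\eta$.

Applying (\ref{samp}) to the high-frequency part of a function gives $\|f(h\,\cdot)-\Pi f\|_h\lesssim h\|f'\|_{L^2}$. Therefore $v=\Pi\tilde U+\mathcal E\,\Pi\tilde V+O(h)$. By Theorem \ref{stab} and (\ref{cont}), the upper limit of the error in the theorem is at most $K\eta$. Here $K$ depends only on $T$ and the $L^2$ norms of $U_0$ and $V_0$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $\tilde U$ be the solution whose datum is the part of $U_0$ with frequencies $|k|\le h^{-1/2}$. By (\ref{cont}),
\begin{equation}\label{cut}
\|U-\tilde U\|_{L^2}\lesssim h^{s/2},\qquad h^p\|\tilde U\|_{H^{2p}}+h^2\|\tilde U\|_{H^4}\lesssim h^{s/2}.
\end{equation}
We estimate the error with which $v=\Pi\tilde U$ solves (\ref{sc}). The linear term contributes $O(h^2\|\tilde U\|_{H^4})$, because $|k^2-\omega(k)|\le h^2k^4/12$.

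Let $\alpha(k)$ be the norm of the spatial Fourier transform of $\tilde U$. Then $\|\alpha\|_{L^1}^2\lesssim\|\tilde U\|_{L^2}\|\tilde U\|_{H^1}$. Write $C(v,v,v)$ and $\Pi C_0(\tilde U)$ as integrals over the input frequencies $k_1,k_2,k_3$, and let $k_*=\max|k_j|$. If $k_*<\pi/(3h)$, the output frequencies agree and the two multipliers differ by $O(h^pk_*^p)$. Otherwise each multiplier is $O(1)=O(h^pk_*^p)$, and the lattice output is shifted by $0$ or $\pm2\pi/h$. Young's inequality and interpolation give
$$
\|C(v,v,v)-\Pi C_0(\tilde U)\|_h\lesssim h^p\|\tilde U\|_{H^p}\|\alpha\|_{L^1}^2\lesssim h^p\|\tilde U\|_{L^2}^2\|\tilde U\|_{H^{p+1}} .
$$
Similarly,
$$
\|N_h(v)\|_h\lesssim h^2\|\alpha\|_{L^1}^4\|\tilde U\|_{L^2}\lesssim h^2\|\tilde U\|_{L^2}^4\|\tilde U\|_{H^2}.
$$
Since $p+1\le2p$, the total error is $O(h^{s/2})$ by (\ref{cut}). Theorem \ref{stab} and (\ref{cut}) give the upper bound.

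For the lower bound, take $\|U_0\|_{H^s}=\rho$ with $\hat U_0$ supported in $h^{-1/2}\le k\le2h^{-1/2}$. Then $\|U_0\|_{L^2}$ is comparable to $h^{s/2}$. For such small data the contraction argument works with $\delta=1$ and $r\lesssim h^{s/2}$. Hence, on $[0,1]$, both $u$ and $U$ differ from their linear evolutions by $O(h^{3s/2})$. On the support of $\hat U_0$,
$$
k^2-\omega(k)=h^2k^4/12+O(h)\in[1/13,\,3/2].
$$
At $\tau=\min(T,1)$ the two linear evolutions therefore differ by at least a positive multiple of $h^{s/2}$.
\end{proof}

\section{Conclusion}

Every Fordy--Kulish system has the explicit nearest-neighbour semi-discretization (\ref{lat}), which is Hamiltonian and has a Lax pair. This lattice shares the null condition (A) with the Ablowitz--Ladik and Bronsard--Pelinovsky lattices. The null condition and one conserved charge are enough to give uniform $L^2$ stability, convergence for all $L^2$ data on the line and on the circle, and the sharp rate $h^{s/2}$. No filtering near the inflection points is needed.

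Some questions remain open here. The constants in Theorems \ref{stab} and \ref{rate} grow with $T$, and the higher conserved quantities may give better control for long times. The mKdV limit has been justified only for (\ref{lat}) and only for smooth solutions. We have not considered the massive Thirring model, which motivated \cite{BP}; later work on its semi-discretization can be found in \cite{JP,Ts2}.

\end{document}
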